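\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\height}{height}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{exm*}{Example}
\newtheorem*{rmks*}{Remarks}

\title{Betke's Upper Bound for Lattice Points in Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a convex body in $\R^n$ with successive minima $\lambda_1\le\dots\le\lambda_n$.
Betke conjectured that $K$ contains at most $\vol(K)\prod_{i=1}^n(1+i\lambda_i/2)$ integer points.
Freyer and Lucas confirmed this in the plane, and proved it in general with $n\lambda_i$ in place of $i\lambda_i$.
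We prove the conjectured inequality in every dimension,
and show that equality holds only for integer dilates of unimodular simplices.
For Betke's companion lower bound we obtain the predicted first-order term, though not the full product.

\begin{flushleft}
\emph{Keywords:} lattice points; successive minima; compression; mixed volume

\emph{MSC:} 52C07 (11H06, 52A39)
\end{flushleft}
\end{abstract}

\section{Introduction}

Let $K\subseteq\R^n$ be a \emph{convex body}, that is, a compact convex set with non-empty interior.
Its \emph{lattice point enumerator} is $G(K)=|K\cap\Z^n|$.
Its $i$-th \emph{successive minimum} $\lambda_i=\lambda_i(K)$ is the least $\lambda>0$ for which
$\frac{\lambda}{2}(K-K)$ contains $i$ linearly independent points of $\Z^n$.
We mostly use the lengths
$$\ell_i=\ell_i(K)=2/\lambda_i,\qquad \ell_1\ge\ell_2\ge\dots\ge\ell_n .$$
Thus there are linearly independent $u_1,\dots,u_n\in\Z^n$ such that $K$ contains a translate of each segment $[0,\ell_iu_i]$.
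Two bodies are \emph{equivalent} if one is the image of the other under an affine automorphism of $\Z^n$.
Equivalent bodies have the same enumerator, volume and successive minima.

When all the $\lambda_i$ are small, $G(K)$ is close to $\vol(K)$.
The following theorem quantifies this without any further information on the shape of $K$.

\begin{thm}[Freyer--Lucas~\cite{FL}]\label{fl}
Every convex body $K\subseteq\R^n$ satisfies
$$G(K)\le\vol(K)\prod_{i=1}^n\Big(1+\frac{n\lambda_i}{2}\Big).$$
If $\lambda_n\le 2/n$, then also $G(\inte K)\ge\vol(K)\prod_{i=1}^n(1-n\lambda_i/2)$.
\end{thm}

To see how far the coefficients can be lowered, take the standard simplex
$\Delta=\conv\{0,e_1,\dots,e_n\}$ and a positive integer $\ell$.
All successive minima of $\ell\Delta$ equal $2/\ell$, and
\begin{equation}\label{simplex}
G(\ell\Delta)=\binom{\ell+n}{n}=\vol(\ell\Delta)\prod_{i=1}^n\Big(1+\frac i\ell\Big),\qquad
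G(\inte\ell\Delta)=\binom{\ell-1}{n}=\vol(\ell\Delta)\prod_{i=1}^n\Big(1-\frac i\ell\Big).
\end{equation}
Betke proposed that these formulas give the correct bounds in general.

\begin{conj}[Betke, see~\cite{FL}]\label{betke}
Let $K\subseteq\R^n$ be a convex body.
\begin{enumerate}
\item[(a)] $G(K)\le\vol(K)\prod_{i=1}^n(1+i\lambda_i/2)$.
\item[(b)] If $\lambda_n\le2/n$, then $G(\inte K)\ge\vol(K)\prod_{i=1}^n(1-i\lambda_i/2)$.
\end{enumerate}
\end{conj}

The conjecture belongs to the study of discrete analogues of Minkowski's second theorem,
begun by Betke, Henk and Wills~\cite{BHW} and surveyed in~\cite{AH}.
For $n=2$, Freyer and Lucas~\cite{FL} proved~(a), together with the weaker form
$G(\inte K)\ge\vol(K)(1-\lambda_1/2-\lambda_2)$ of~(b).
For $n\ge3$, Theorem~\ref{fl} is the best result known to us.
Here we settle~(a) in all dimensions and determine the extremal bodies.

\begin{thm}\label{main}
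Every convex body $K\subseteq\R^n$ satisfies
$$G(K)\;\le\;\vol(K)\prod_{i=1}^n\Big(1+\frac{i\lambda_i}{2}\Big).$$
Equality holds if and only if $K$ is equivalent to $\ell\Delta$ for a positive integer $\ell$.
\end{thm}

We do not settle~(b). We do prove it up to terms of second order in the $\lambda_i$,
which extends the planar lower bound of~\cite{FL} to every dimension.

\begin{thm}\label{lower}
Every convex body $K\subseteq\R^n$ satisfies
$$G(\inte K)\;\ge\;\vol(K)\Big(1-\frac n2\lambda_n-\frac n4\sum_{i<n}\lambda_i\Big)
\;\ge\;\vol(K)\Big(1-\sum_{i=1}^n\frac{i\lambda_i}{2}\Big).$$
\end{thm}

Theorems~\ref{main} and~\ref{lower} are proved in Sections~\ref{uppersection} and~\ref{lowersection}.
The method comes from the work of Even-Zohar and Lovett~\cite{EL} on the Freiman--Ruzsa theorem in $\F_p^n$.
They place an affine basis $E$ inside the set, and then compress along lines that need not be parallel to the axes,
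allowing only compressions that keep $E$ in the set.
In Section~\ref{compsection} we do the same for convex bodies, with $E$ recording the successive minima.

Several ingredients have earlier sources.
Compressions of subsets of $\Z^n$ in non-coordinate directions were used by Gardner and Gronchi~\cite{GG}.
For convex bodies the operation is Blaschke's shaking (see~\cite{CCG}).
Its use in the present problem is due to Freyer and Lucas,
who shake along the axes in all dimensions and also along a diagonal in the plane.
The bodies we end up with are continuous versions of shifted set families and of Borel-fixed ideals,
and such bodies also occur in~\cite{FuLo}.
The main new step is a sharp bound on their number of lattice points by a single mixed volume.

We need the following standard facts~\cite[Chapter~5]{Sch}.
Throughout, $s_j$ is the segment $[0,e_j]$.

\begin{thm}[Mixed volumes]\label{mixed}
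The mixed volume $V(K_1,\dots,K_n)$ of non-empty compact convex sets in $\R^n$ is non-negative and symmetric.
In each argument it is monotone under inclusion and linear under non-negative Minkowski combinations.
Moreover, $V(K,\dots,K)=\vol(K)$, $V(s_1,\dots,s_n)=1/n!$, and
$$n\,V(K_1,\dots,K_{n-1},s_j)=V(\pi K_1,\dots,\pi K_{n-1}),$$
where $\pi$ deletes the $j$-th coordinate and the right-hand side is a mixed volume in $\R^{n-1}$.
\end{thm}

\section{Compressions in \texorpdfstring{$\R^n$}{Rn}}\label{compsection}

Let $v\in\Z^n$ be a vector whose last non-zero coordinate is $v_j=1$.
Denote by $\pi_v(x)=x-x_jv$ the projection along $v$ onto the hyperplane $\{x_j=0\}$.
For a convex body $K$ and $x\in\pi_v(K)$, write
$$\{t\in\R \;|\; x+tv\in K\}=[\,g(x),\,g(x)+f(x)\,].$$
Here $g$ is convex, while $g+f$ and $f$ are concave.
The \emph{$v$-compression} of $K$ slides each chord parallel to $v$ until it starts on the hyperplane:
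$$C_v(K)=\{x+tv \;|\; x\in\pi_v(K),\ 0\le t\le f(x)\}.$$
Note that $\pi_v(K)\subseteq C_v(K)$.
The next two lemmas are essentially contained in~\cite{FL}.

\begin{lemma}\label{count}
$C_v(K)$ is a convex body with the same volume as $K$. Furthermore,
$$G(C_v(K))\ge G(K)\qquad\text{and}\qquad G(\inte C_v(K))\le G(\inte K).$$
\end{lemma}

\begin{proof}
The function $f$ is concave and upper semicontinuous, so $C_v(K)$ is convex and compact.
The volume is preserved by Fubini's theorem.

Since $v_j=1$, a point $x+tv$ with $x_j=0$ lies in $\Z^n$ if and only if $x\in\Z^n$ and $t\in\Z$.
A closed interval of length $f$ contains at most $\lfloor f\rfloor+1$ integers,
and an open interval of length $f>0$ contains at least $\lceil f\rceil-1$.
Both bounds are attained by intervals starting at $0$.
Sum the first over the integer points of $\pi_v(K)$, and the second over those in its relative interior.
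\end{proof}

Given $K$, we put
$$E=\{0,\ \ell_1e_1,\ \dots,\ \ell_ne_n\},\qquad \ell_i=\ell_i(K).$$
The set $E$ stays fixed from now on, even if a compression changes the successive minima.
Say that a convex body $L$ \emph{represents} $K$ if
$$E\subseteq L\subseteq\R_{\ge0}^n,\qquad \vol(L)=\vol(K),\qquad G(L)\ge G(K),\qquad G(\inte L)\le G(\inte K).$$

\begin{lemma}\label{basis}
Every convex body $K$ is represented by some convex body.
In particular, $\vol(K)\ge\ell_1\cdots\ell_n/n!$.
\end{lemma}

\begin{proof}
After a change of basis of $\Z^n$, we may assume that $u_k\in\mathrm{span}\{e_1,\dots,e_k\}$ for every $k$.
The $k$-th coordinate of $u_k$ is then a non-zero integer.
Apply $C_{e_1},\dots,C_{e_n}$ in this order.
The result lies in $\R_{\ge0}^n$, and Lemma~\ref{count} gives the three numerical conditions.

Fix $k$, and follow a translate of $[0,\ell_ku_k]$ in $K$.
After $k-1$ steps, the body contains the projection of this segment along $e_1,\dots,e_{k-1}$.
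That projection is parallel to $e_k$ and has length at least $\ell_k$.
After step $k$, the body therefore contains $q+[0,\ell_ke_k]$ for some $q$ whose first $k$ coordinates vanish.
The remaining steps project $q$ to $0$, so the final body contains $[0,\ell_ke_k]$.
\end{proof}

Further compressions improve the shape of the body, but a general one may remove a point of $E$.
We therefore restrict ourselves to the directions
$$\D=\{e_j \;|\; 1\le j\le n\}\;\cup\;\{e_j-e_i \;|\; 1\le i<j\le n\}.$$
As in~\cite{EL}, these turn out to preserve $E$. In our setting the reason is the ordering $\ell_1\ge\dots\ge\ell_n$.

A non-empty compact convex set $L\subseteq\R_{\ge0}^n$ is \emph{shifted} if
$$x-te_j\in L\quad\text{and}\quad x-te_j+te_i\in L\qquad\text{whenever } x\in L,\ i<j,\ 0\le t\le x_j ,$$
the first condition being required for every $j$.
For a convex body in $\R_{\ge0}^n$, this says that $C_v(L)=L$ for all $v\in\D$.

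\begin{exm*}
The square $K=[0,2]^2$ contains $E=\{0,2e_1,2e_2\}$ and is fixed by $C_{e_1}$ and $C_{e_2}$.
Its $(e_2-e_1)$-compression is the shifted triangle $\conv\{0,4e_1,2e_2\}$, which still contains $E$.
Compressing this triangle along $e_2-3e_1$ would remove $2e_2$.
\end{exm*}

The last lemma of this section collects what we need about fully compressed bodies.

\begin{lemma}[Structure of Compressed Bodies]\label{structure}
\leavevmode
\begin{enumerate}
\item[(i)] Every convex body $K$ is represented by a shifted convex body.
\item[(ii)] Let $L\subseteq\R^n$ be shifted, where $n\ge2$, and put
$$L_0=\{x\in\R^{n-1} \;|\; (x,0)\in L\},\qquad L^+=\{x\in\R^n_{\ge0} \;|\; x+e_n\in L\}.$$
Then $L_0$ is shifted, and it is the projection of $L$ along $e_n$.
If $L^+$ is non-empty, then it is shifted and $L^++\Delta\subseteq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{basis}, we can choose $R$ such that the family $\mathcal K$
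of bodies contained in $R\Delta$ that represent $K$ is non-empty.

We first check that $C_v(L)\in\mathcal K$ whenever $L\in\mathcal K$ and $v\in\D$.
Let $j$ be the last non-zero coordinate of $v$.
Each point $x\in L$ moves to $x-tv$ for some $0\le t\le x_j$, so it stays in $R\Delta$.
The points of $E$ other than $\ell_je_j$ lie in $\pi_v(L)\subseteq C_v(L)$.
The point $\pi_v(\ell_je_j)$ is either $0$ or $\ell_je_i$ with $i<j$.
In both cases it lies in $\conv E\subseteq L$, because $\ell_j\le\ell_i$.
So the chord of $L$ through $\ell_je_j$ already starts on $\{x_j=0\}$ and does not move.
The other conditions follow from Lemma~\ref{count}.

Under Hausdorff convergence of convex bodies in $R\Delta$ that contain $E$,
the volume is continuous, $G(L)$ is upper semicontinuous and $G(\inte L)$ is lower semicontinuous.
By Blaschke's selection theorem, $\mathcal K$ is compact.
Choose $L\in\mathcal K$ that minimizes
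$$\height(L)=\int_L\varphi(x)\,dx,\qquad \varphi(x)=x_1+2x_2+\dots+nx_n .$$
For $v\in\D$ we have $\varphi(v)>0$, and the functions $f,g$ associated with $L$ satisfy $g\ge0$ and
$$\height(L)-\height(C_v(L))=\varphi(v)\int_{\pi_v(L)}fg .$$
Minimality forces $fg=0$ almost everywhere.
Then the convex bodies $L$ and $C_v(L)$ differ by a null set, so they are equal.

(ii) The assertions about $L_0$, and the fact that $L^+$ is shifted, follow directly from the definition.
If $x\in L^+$, then $x+e_n\in L$, and hence $x,x+e_1,\dots,x+e_{n-1}\in L$ as well.
By convexity, $x+\Delta\subseteq L$.
\end{proof}

\section{An Upper Bound on \texorpdfstring{$G(K)$}{G(K)}}\label{uppersection}

\begin{proof}[Proof of Theorem~\ref{main}]
For a non-empty compact convex set $M\subseteq\R^n$, define
$$\Psi_n(M)=V(M+s_1,\;M+2s_2,\;\dots,\;M+ns_n).$$
Let $L$ be a shifted body that represents $K$.
We show below (Claim~\ref{claim1}) that $G(L)\le\Psi_n(L)$.
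Since $E\subseteq L$, we have $\ell_js_j\subseteq L$, and so $L+js_j\subseteq(1+j/\ell_j)L$.
By Theorem~\ref{mixed},
\begin{equation}\label{chain}
G(K)\;\le\; G(L)\;\le\;\Psi_n(L)\;\le\;\vol(L)\prod_{j=1}^n\Big(1+\frac j{\ell_j}\Big).
\end{equation}
As $\vol(L)=\vol(K)$, this is the required inequality.
By~\eqref{simplex} it is an equality for $\ell\Delta$, and Claim~\ref{claim3} shows that there are no other cases.

It remains to prove the claims. They involve one more mixed volume,
$$\Phi(M)=V(M+s_1,\;\dots,\;M+(n-1)s_{n-1},\;M).$$
For $J\subseteq[n]=\{1,\dots,n\}$, write $\omega(J)=\prod_{j\in J}j$, and let $s_J$ stand for the list of segments $s_j$ with $j\in J$.
As usual, $M[m]$ denotes $m$ copies of $M$. By linearity,
\begin{equation}\label{expand}
\Psi_n(M)=\sum_{J\subseteq[n]}\omega(J)\,V(M[n-|J|],s_J),\qquad
\Phi(M)=\sum_{I\subseteq[n-1]}\omega(I)\,V(M[n-|I|],s_I).
\end{equation}

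\begin{claim}[counting]\label{claim1}
Every shifted set $L\subseteq\R^n$, of any dimension, satisfies $G(L)\le\Psi_n(L)$.
\end{claim}

\begin{proof}
We use induction on $n$, and for fixed $n$ on the integer part of $\max_{x\in L}x_n$.
If $n=1$, then $L=[0,a]$ and $G(L)\le a+1=\Psi_1(L)$.

Let $n\ge2$. Splitting the lattice points according to whether $x_n=0$ gives
$$G(L)=G(L_0)+G(L^+).$$
Linearity in the last argument and the projection formula of Theorem~\ref{mixed} give
$$\Psi_n(L)=\Psi_{n-1}(L_0)+\Phi(L).$$
By induction, $G(L_0)\le\Psi_{n-1}(L_0)$. This finishes the proof if $L^+$ is empty. Otherwise,
\begin{equation}\label{step}
G(L^+)\;\le\;\Psi_n(L^+)\;\le\;\Phi(L^++\Delta)\;\le\;\Phi(L).
\end{equation}
The first inequality is the induction hypothesis, the second is Claim~\ref{claim2} below,
and the third follows from Lemma~\ref{structure}(ii) and monotonicity.
\end{proof}

\begin{claim}[exchanging segments for a simplex]\label{claim2}
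Every non-empty compact convex set $N\subseteq\R^n$ satisfies $\Psi_n(N)\le\Phi(N+\Delta)$.
\end{claim}

\begin{proof}
For $I\subseteq[n]$ and $|I|\le k\le n$, put
$$\mu_k(I)=V\big(N[n-k],\;\Delta[k-|I|],\;s_I\big).$$
Since $s_j\subseteq\Delta$, we have $\mu_k(I)\ge\mu_k(J)$ whenever $I\subseteq J$ and $|J|\le k$.
By~\eqref{expand} and linearity, $\Psi_n(N)=\sum_{k=0}^nA_k$ and $\Phi(N+\Delta)=\sum_{k=0}^nB_k$, where
$$A_k=\sum_{\substack{J\subseteq[n]\\|J|=k}}\omega(J)\,\mu_k(J),\qquad
B_k=\sum_{\substack{I\subseteq[n-1]\\|I|\le k}}\binom{n-|I|}{k-|I|}\,\omega(I)\,\mu_k(I).$$
We show that $A_k\le B_k$ for each $k$. For $k=0$ they are equal, so fix $k\ge1$.

For $0\le i\le n-1$, let $\sigma_i$ be the sum of $\omega(I)$ over the $i$-element subsets $I$ of $[n-1]$.
If also $i\le k$, let $a_i$ be the average of $\mu_k(I)$ over these subsets, with weights $\omega(I)$.
Set $\sigma_n=a_n=0$.
Separate the sets $J$ according to whether they contain $n$, and use $\mu_k(J)\le\mu_k(J\setminus\{n\})$. This yields
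\begin{equation}\label{AB}
A_k\le\sigma_ka_k+n\,\sigma_{k-1}a_{k-1},\qquad\text{while}\qquad
B_k=\sigma_ka_k+\sum_{i<k}\binom{n-i}{k-i}\sigma_ia_i .
\end{equation}

The coefficients in these two expressions have the same sum.
Indeed, $(x+1)(x+2)\cdots(x+n)$ equals both $\sum_i\sigma_i(x+1)^{n-i}$ and $(x+n)\sum_i\sigma_ix^{n-1-i}$.
Comparing the coefficients of $x^{n-k}$ gives
$$\sum_{i<k}\binom{n-i}{k-i}\sigma_i=n\,\sigma_{k-1}.$$
By~\eqref{AB}, it now suffices to prove that $a_0\ge a_1\ge\dots\ge a_{k-1}$.

This is a case of a theorem of Efron~\cite{Ef}, and we include a direct argument. For $i+1\le k-1$,
$$\sigma_i\sigma_{i+1}(a_i-a_{i+1})=\sum_{\substack{I,J\subseteq[n-1]\\|I|=i,\ |J|=i+1}}\omega(I)\,\omega(J)\,\big(\mu_k(I)-\mu_k(J)\big).$$
Group the pairs according to their intersection $P$ and their symmetric difference $Q$, where $|Q|=2r+1$.
Within a group, the weight $\omega(I)\omega(J)=\omega(P)^2\omega(Q)$ is constant.
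The set $I\setminus P$ runs once over the $r$-subsets of $Q$, and $J\setminus P$ runs once over its $(r+1)$-subsets.
Inclusion defines a regular bipartite graph between these two families,
and $\mu_k(P\cup\,\cdot\,)$ does not increase along any of its edges.
Summing over the edges shows that each group has a non-negative contribution.
\end{proof}

\begin{claim}[equality]\label{claim3}
If equality holds in Theorem~\ref{main}, then $K$ is equivalent to $\ell\Delta$ for a positive integer $\ell$.
\end{claim}

\begin{proof}
We use induction on $n$.
For $n=1$, an interval of length $\ell$ with $\ell+1$ integer points has integer endpoints.
Let $n\ge2$. All the inequalities in~\eqref{chain} are equalities.

We first determine $L$.
In the expansion~\eqref{expand} of $\Psi_n(L)$, each mixed volume is at most $\vol(L)\prod_{j\in J}\ell_j^{-1}$,
so all these bounds are attained.
For $J=[n]$ this says that $\vol(L)=\ell_1\cdots\ell_n/n!$. Hence $L=\conv E$.

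Next, the proof of Claim~\ref{claim1} shows that $G(L^+)=\Phi(L)\ge\vol(L)>0$.
So $L^+$ is non-empty, which means that $\ell_n\ge1$ and $L^+=(1-1/\ell_n)L$. Also,~\eqref{step} consists of equalities.
Every term of $\Phi$ in~\eqref{expand} is monotone, so the terms with $I=\emptyset$ give $\vol(L^++\Delta)=\vol(L)$.
Thus $L^++\Delta=L$.
Maximizing $x_i$ over both sides gives $(1-1/\ell_n)\ell_i+1=\ell_i$, that is, $\ell_i=\ell_n$.
Therefore $L=\ell\Delta$ for some $\ell\ge1$.
Since $G(\ell\Delta)=\binom{\lfloor\ell\rfloor+n}{n}$ must equal $\binom{\ell+n}{n}$, the number $\ell$ is an integer.
We conclude that
$$\ell_1(K)=\dots=\ell_n(K)=\ell,\qquad\vol(K)=\frac{\ell^n}{n!},\qquad G(K)=\binom{\ell+n}{n}.$$

We now return to $K$. The vector $u_1$ is primitive by the minimality of $\lambda_1$, so we may assume $u_1=e_1$.
Let $M\subseteq\R^{n-1}$ be the projection of $K$ along $e_1$, and let $f,g$ be the associated functions on $M$.
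The projections of $u_2,\dots,u_n$ are linearly independent, so $\ell_i(M)\ge\ell$ for all $i$.
By Lemma~\ref{basis}, $\vol(M)\ge\ell^{n-1}/(n-1)!$.
Choose $p\in M$ with $f(p)\ge\ell$.
Then $C_{e_1}(K)$ contains the cone with base $\{0\}\times M$ and apex $(\ell,p)$,
whose volume is $\ell\vol(M)/n\ge\vol(K)$.
It follows that $C_{e_1}(K)$ equals this cone and that $\vol(M)=\ell^{n-1}/(n-1)!$.
By Lemma~\ref{basis} again, $\ell_i(M)=\ell$ for all $i$.

The section of the cone at height $t$ is $M_t=(1-t/\ell)M+tp/\ell$.
Apply Lemma~\ref{count}, and then the inequality of Theorem~\ref{main} in dimension $n-1$ to each $M_t$ with $t<\ell$.
As $M_\ell$ is a single point, we get
$$\binom{\ell+n}{n}=G(K)\le G(C_{e_1}(K))=\sum_{t=0}^{\ell}G(M_t)\le\sum_{t=0}^{\ell}\binom{\ell-t+n-1}{n-1}=\binom{\ell+n}{n}.$$
So every one of these inequalities is an equality.
By induction, we may assume that $M=\ell\Delta'$, where $\Delta'$ is the standard simplex of $\R^{n-1}$.
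The vertices of $M_1=(\ell-1)\Delta'+p/\ell$ are integer points,
by induction if $\ell\ge2$, and because $G(M_1)=1$ if $\ell=1$.
Thus $p/\ell$ is an integer point of $\Delta'$, and hence a vertex.
Consequently, the cone is equivalent to $\ell\Delta$, and $f$ is affine with integer coefficients.

Finally, $g$ is convex and $g+f$ is concave, so $g$ is affine too.
Since $G(K)=G(C_{e_1}(K))$, the chord over each integer point $x\in M$ contains $f(x)+1$ integer points,
which forces $g(x)\in\Z$.
As $\Delta'\subseteq M$, the coefficients of $g$ are integers.
So $(t,x)\mapsto(t-g(x),x)$ is an affine automorphism of $\Z^n$, and it maps $K$ onto the cone.
\end{proof}

With the three claims in place, Theorem~\ref{main} is proved.
\end{proof}

\begin{rmks*} (on the proof)
\begin{enumerate}
\item
Coordinate compressions alone would not be enough for Claim~\ref{claim1}.
The square $[0,2]^2$ is fixed by both of them, yet it has $9$ integer points and $\Psi_2([0,2]^2)=8$.
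\item
The coefficients $1,\dots,n$ are also forced by bodies whose minima are far apart.
Suppose that $G(K)\le\vol(K)\prod_i(1+c_i\lambda_i/2)$ for all $K$, with constants $c_i\ge0$.
Take $K=\conv E$ with $\ell_1=\dots=\ell_r\to\infty$ and $\ell_{r+1}=\dots=\ell_n=\varepsilon<1$.
Then $G(K)/\vol(K)\to(n!/r!)\,\varepsilon^{r-n}$.
Letting $\varepsilon\to0$ gives $c_{r+1}\cdots c_n\ge(r+1)\cdots n$ for every $r<n$.
\item
Minkowski's second theorem gives $\vol(K)\le\prod_i2/\lambda_i$. Together with Theorem~\ref{main}, this yields
$$G(K)\le\prod_{i=1}^n\Big(\frac2{\lambda_i}+i\Big),$$
improving the bound $\prod_i(2/\lambda_i+n)$ of~\cite{FL}.
\end{enumerate}
\end{rmks*}

\section{A Lower Bound on \texorpdfstring{$G(\inte K)$}{G(int K)}}\label{lowersection}

\begin{proof}[Proof of Theorem~\ref{lower}]
The second inequality is Chebyshev's sum inequality,
since the $\lambda_i$ are non-decreasing and the mean of $1,\dots,n-1$ is $n/2$.
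The first is immediate for $n=1$, so let $n\ge2$.

Let $L$ be a shifted body that represents $K$.
Let $p_j$ be the $(n-1)$-dimensional volume of $L\cap\{x_j=0\}$, which is also the projection of $L$ along $e_j$.
By Theorem~\ref{mixed} and $\ell_js_j\subseteq L$,
$$p_j=n\,V(L[n-1],s_j)\le n\vol(L)/\ell_j=n\vol(L)\lambda_j/2 .$$
It therefore suffices to show that
\begin{equation}\label{walls}
G(\inte L)\;\ge\;\vol(L)-p_n-\frac12\sum_{j<n}p_j .
\end{equation}

Pass to the unimodular coordinates $y_j=x_j+\dots+x_n$.
In these coordinates, $L$ lies in the chamber $y_1\ge\dots\ge y_n\ge0$.
The shifting moves along $e_j-e_{j-1}$ (along $e_1$ when $j=1$) lower $y_j$ and fix the other coordinates.
Applying them for $j=n,n-1,\dots,1$ shows that $L$ contains every point of the chamber
that lies coordinatewise below a point of $L$.
Let $D$ be the set of $u\in\R_{\ge0}^n$ whose decreasing rearrangement belongs to $L$.
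Then $D$ is a symmetric down-set of volume $n!\vol(L)$.

Call $u\in D$ \emph{good} if the integer parts $\lfloor u_i\rfloor$ are positive and distinct.
Suppose that $y\in L$ is good and has no integer coordinate.
Then $\lfloor y\rfloor$ lies in the open chamber and is strictly below $y$ in every coordinate, so $\lfloor y\rfloor\in\inte L$.
Hence the good points of $D$ have volume at most $n!\,G(\inte L)$.
We now bound the volume of the other points.

For a given $i$, the points of $D$ with $u_i<1$ have volume at most that of the section $D\cap\{u_i=0\}$,
which is $(n-1)!\,p_n$.

For a given pair $i<k$, consider the points with $\lfloor u_i\rfloor=\lfloor u_k\rfloor\ge1$.
Let $m(t)$ be the $(n-2)$-dimensional volume of $\{w \;|\; (t,t,w)\in D\}$, a non-increasing function of $t$.
Integrating over $t=\min(u_i,u_k)$, we see that these points have volume at most
$$\sum_{q\ge1}\;2\int_q^{q+1}(q+1-t)\,m(t)\,dt\;\le\;\sum_{q\ge1}m(q)\;\le\;\int_0^\infty m(t)\,dt\;=\;(n-2)!\sum_{j<n}p_j .$$
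For the last equality, sort the coordinates of $(t,t,w)$.
There are $(n-2)!$ orders in which the two copies of $t$ occupy positions $j$ and $j+1$,
and each parametrizes the face $L\cap\{x_j=0\}$ unimodularly.

Summing over the $n$ indices and the $\binom n2$ pairs, and dividing by $n!$, gives~\eqref{walls}.
\end{proof}

\section{Discussion}

Part~(a) of Betke's conjecture is now settled, together with its equality cases. Part~(b) remains open.
Theorem~\ref{lower} improves on the lower bound of Theorem~\ref{fl} when the minima are small,
but it is vacuous in part of the range $\lambda_n\le2/n$.
It does imply~(b) for all sufficiently large dilates of any body with $\lambda_1<\lambda_{n-1}$,
since the gap between its two bounds then outweighs the second-order terms of the product.

A natural route to~(b) would be the following counterpart of Claim~\ref{claim1},
for shifted bodies $L\supseteq E$ with $\ell_n\ge n$:
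$$G(\inte L)\;\ge\;V\big(L\cap\{x_1\ge1\},\;L\cap\{x_2\ge2\},\;\dots,\;L\cap\{x_n\ge n\}\big).$$
This would suffice, because the $j$-th argument contains a translate of $(1-j/\ell_j)L$.
We do not know whether it is true.
Our induction does not apply, as the inclusion $L^++\Delta\subseteq L$ points the wrong way for a lower bound.

The conjecture of Betke, Henk and Wills~\cite{BHW} that $G(K)\le\prod_i\lfloor2/\lambda_i+1\rfloor$
seems to need a different idea; see~\cite{Mal,Toi} for partial results.
Our compressions can increase the lengths $\ell_i$.
This does no harm when the volume is part of the bound, but it loses exactly the information on which that conjecture depends.

\end{document}
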